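\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ul}{U_{\mathrm{lin}}}
\newcommand{\step}[2]{\par\smallskip\noindent\textit{Step #1}\ \textbf{#2.}\ }
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Long-time convergence for Hamilton-Jacobi-Bellman equations]{A necessary and sufficient condition for the long-time convergence of Hamilton-Jacobi-Bellman equations in nonlinear optimal control}
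\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the value function $V(x,T)$ of a finite-dimensional optimal control problem with nonlinear dynamics and nonconvex running cost, as the horizon $T$ tends to infinity. The Hamiltonian need not be coercive or strictly convex, and the turnpike need not be a steady state. Under a compactness assumption that is itself necessary, we prove that $V(x,T)-cT$ converges for every final cost if and only if every solution of a dissipation inequality with a nonzero frequency has zero amplitude on the turnpike set. For control-affine systems we translate this into a condition on Pontryagin extremals. This extends Fathi's convergence theorem to systems with drift and no singular minimizers. In the other direction, a singular periodic trajectory can destroy convergence even when the system is controllable in arbitrarily small time. For linear systems with constrained controls we obtain a sharp Hautus test.
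\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and setting}

How does an optimal cost depend on the time horizon $T$ when $T$ is large? For linear-quadratic problems with constrained controls, Esteve, Kouhkouh, Pighin and Zuazua \cite{EKPZ} proved that it behaves like $W(x)+cT+\lambda$. Their Hamiltonian is neither coercive nor strictly convex, so the classical theorems do not apply. They use instead the fact that optimal trajectories settle at a steady state. They suggest that controllability and observability can sometimes replace the structural assumptions on the Hamiltonian, and they list nonlinear dynamics and non-coercive Hamiltonians among their open problems.

Our purpose is to determine when such an expansion holds in general. Without convexity, the best long-run regime may be periodic or more complicated. A new obstruction then appears. If changing the phase of this regime is costly, the value function never forgets the horizon. We show that this is the only obstruction, and we explain how to detect it.

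The state space is $X=\T^d\times\R^{n-d}$, with $\T=\R/\mathbb Z$ and $0\le d\le n$. The flat distance is written $|x-x'|$, and $\hat x$ is the component in $\R^{n-d}$ of a point or a vector $x$. Let $U\subseteq\R^m$ be nonempty and closed. A \emph{trajectory} is a pair $(y,u)$, often written $y$, where $y$ is locally absolutely continuous, $u$ is measurable with values in $U$,
\begin{equation}\label{eq:ode}
\dot y=f(y,u)\quad\text{a.e.},
\end{equation}
and the running cost $\ell(y,u)$ is locally integrable. Let $\G$ be the set of locally Lipschitz functions on $X$ that are bounded from below. For $g\in\G$, the value function is
\[
V_g(x,T):=\inf\left\{\int_0^T\ell(y,u)\,ds+g(y(T))\ :\ y(0)=x\right\}.
\]
Our standing assumption is the following. Its coercivity requirement plays the role of observability.

\begin{itemize}
\item[(H1)] The functions $f:X\times U\to\R^n$ and $\ell:X\times U\to[0,\infty)$ are continuous, and $\ell\to\infty$ as $|\hat x|+|u|\to\infty$. Moreover, $|f|/(1+\ell)\to0$ as $|u|\to\infty$, locally uniformly in $x$, and $\hat x\cdot\hat f\le C(1+|\hat x|^2)(1+\ell)$.
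\end{itemize}

The associated Hamilton-Jacobi-Bellman (HJB) equation is
\begin{equation}\label{eq:HJB}
\partial_TV+H(x,\nabla V)=0,\qquad H(x,p):=\max_{u\in U}\{-p\cdot f(x,u)-\ell(x,u)\}.
\end{equation}
By a solution we mean a continuous function that satisfies the dynamic programming principle. Such a function is a viscosity solution, by the usual argument \cite[Chapter III]{BCD}. We say that \emph{convergence holds} if there is a constant $c$ such that, for every $g\in\G$, $V_g(\cdot,T)-cT$ converges locally uniformly as $T\to\infty$.

\begin{definition}
The problem has property (E) if there is $c\in\R$ such that, for every $g\in\G$, the functions $V_g(\cdot,T)-cT$, $T\ge0$, are uniformly bounded and equicontinuous on each compact set. It has property (L) if they are also Lipschitz on each compact set, uniformly in $T$.
\end{definition}

If the value functions are continuous and convergence holds, then (E) holds. So assuming (E) costs nothing when one characterizes convergence. In Theorems \ref{th:drift}(ii) and \ref{th:linear} we deduce it from controllability or stabilizability.

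\subsection{A turnpike result for nonconvex problems}

The normalized cost of a trajectory on $[s,t]$ is
\[
I(y;s,t):=\int_s^t\big(\ell(y,u)-c\big)\,dr .
\]

\begin{definition}
A \emph{free loop} at $x\in X$ is a sequence of trajectories $y_k$ on $[0,T_k]$ such that
\[
T_k\to\infty,\qquad y_k(0)\to x,\qquad y_k(T_k)\to x,\qquad I(y_k;0,T_k)\to0 .
\]
We denote by $\A$ the set of points at which there is a free loop.
\end{definition}

This is the Aubry set of weak KAM theory. It replaces the steady optimum as the turnpike.

\begin{proposition}\label{pr:turnpike}
Assume \textup{(H1)} and \textup{(E)}. Then $\A$ is nonempty and compact. For all $R,\eps>0$ there is $\tau$, independent of $T$, such that every trajectory with $|\hat y(0)|\le R$ and $I(y;0,T)\le R$ satisfies
\[
\big|\{t\in[0,T]:\dist(y(t),\A)\ge\eps\}\big|\le\tau .
\]
\end{proposition}

This applies in particular to optimal trajectories. The proof is a familiar pigeonhole argument, given in Appendix \ref{app:turnpike}.

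\subsection{Main results}

\begin{definition}
A \emph{resonant pair} of frequency $\omega\in\R\setminus\{0\}$ consists of continuous functions $\phi:X\to\R$ and $\Theta:X\to\C$ such that, along every trajectory,
\begin{equation}\label{eq:res}
\big|e^{-i\omega t}\Theta(y(t))-\Theta(y(0))\big|\le I(y;0,t)+\phi(y(t))-\phi(y(0)).
\end{equation}
\end{definition}

Functions of class $C^1$ satisfy \eqref{eq:res} as soon as
\begin{equation}\label{eq:resdiff}
|\nabla\Theta\cdot f-i\omega\Theta|\le\ell-c+\nabla\phi\cdot f\qquad\text{on }X\times U .
\end{equation}
For $\Theta=0$ this is the dissipation inequality of Willems \cite{Wil}. In general it says that $cT+\phi+\re(e^{i\omega T}\Theta)$ is a subsolution of \eqref{eq:HJB}. For fixed $\omega$, the condition is convex in $(\phi,\Theta)$.

\begin{theorem}\label{th:main}
Assume \textup{(H1)} and \textup{(E)}. For every $g\in\G$ there is a solution $cT+w_g(x,T)$ of \eqref{eq:HJB} on $X\times\R$, with $w_g$ almost periodic in $T$, such that
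\[
V_g(\cdot,T)-cT-w_g(\cdot,T)\longrightarrow0\quad\text{locally uniformly as }T\to\infty .
\]
Moreover, the following statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Convergence holds.
\item For every $x\in\A$ and every sequence $T_k\to\infty$, there is a free loop at $x$ with durations $T_k$.
\item There are no $x\in\A$ and $\omega\neq0$ such that $e^{i\omega T_k}\to1$ for every free loop at $x$.
\item Every resonant pair satisfies $\Theta=0$ on $\A$.
\end{enumerate}
In that case each limit $W_g$ solves the ergodic equation $c+H(x,\nabla W_g)=0$.
\end{theorem}

Condition (ii) says that the turnpike absorbs any delay at no cost. It is evident when $\A$ consists of steady states of cost $c$. If $\A$ is a single steady state, or a single periodic trajectory, of mean cost $c$, then convergence takes the form
\[
V_g(x,T)=W(x)+cT+\lambda(g)+o(1)
\]
found in \cite{EKPZ}; see Remark \ref{rk:lambda}.

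To make the criterion checkable, we turn to control-affine systems. Subscripts $x$ and $u$ denote partial derivatives, and $^*$ denotes transposition.

\begin{itemize}
\item[(H2)] The set $U$ is convex, and $f=f_0(x)+F(x)u$ with $f_0,F$ of class $C^1$. The cost $\ell\ge0$ is of class $C^1$ on $X\times\R^m$, is convex in $u$, and satisfies $|\ell_x|+|\ell_u|^2\le C(1+\ell)$. For $x$ in a compact set $K$, $\ell\ge\alpha_K|u|^2-C_K$ with $\alpha_K>0$.
\end{itemize}

A trajectory is \emph{minimizing} if, on each compact interval, it has the least cost among trajectories with the same endpoints and duration. We set $\Ul:=\{v\in\R^m:U+\R v=U\}$.

\begin{theorem}\label{th:costates}
Assume \textup{(H1)}, \textup{(H2)} and \textup{(L)}, and suppose that convergence fails. Then there are a bounded minimizing trajectory $(y,u)$ on $[0,\infty)$ with $y(0)\in\A$, a number $e_0>0$, and two bounded costates $p_+$ and $p_-$ such that, almost everywhere,
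\begin{gather*}
\dot p_\pm=-f_x(y,u)^*p_\pm-\ell_x(y,u),\\
\ell(y,u)+p_\pm\cdot f(y,u)=-H(y,p_\pm)=c\pm e_0 .
\end{gather*}
In particular, $q:=(p_+-p_-)/(2e_0)$ is bounded and
\begin{equation}\label{eq:clock}
\dot q=-f_x(y,u)^*q,\qquad q\cdot\dot y=1,\qquad F(y)^*q\perp\Ul .
\end{equation}
\end{theorem}

So convergence can fail only if one optimal motion is an extremal on two different energy levels. The Hamiltonian is then affine on the segments $[p_-(t),p_+(t)]$. Strict convexity forbids all such segments. The theorem shows that it is enough to forbid families of segments that move with the Hamiltonian flow.

Now let $U=\R^m$. An \emph{abnormal lift} of a trajectory is a nonzero solution of $\dot q=-f_x(y,u)^*q$ with $F(y)^*q\equiv0$. A trajectory is \emph{singular} if it has one. We call the system \emph{controllable} if, for each compact set $K$, any point of $K$ can be steered to any other with duration and cost at most some constant $C_K$. The \emph{steady problem} is the minimization of $\ell$ on $\{f=0\}$.

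\begin{theorem}\label{th:drift}
Assume \textup{(H1)}, \textup{(H2)} and $U=\R^m$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \textup{(E)} holds and convergence fails, then some nonconstant minimizing trajectory on $[0,\infty)$, starting in $\A$, is singular on every interval $[0,t]$. Under \textup{(L)} it has a bounded abnormal lift with $q\cdot\dot y=1$.
\item Suppose that the system is controllable, that $F(x)$ is injective for all $x$, and that no nonconstant minimizing trajectory is singular. Suppose also that the pair $(f_x,F)$ is stabilizable at every minimizer of the steady problem. Then \textup{(L)} holds, and so does convergence.
\item Conversely, let $f_0$ and $F$ be smooth. Suppose that a smooth $\tau$-periodic trajectory $\bar y$, injective modulo $\tau$, has a $\tau$-periodic abnormal lift with $q\cdot\dot{\bar y}\ne0$. Then there are a smooth coercive cost $\frac12|u-a(x)|^2+h(x)$, a smooth $g\in\G$ and $\eps>0$ for which
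\[
V_g(\bar y(0),T)=\eps\cos(2\pi T/\tau)\qquad\text{for all }T\ge0 .
\]
\end{enumerate}
\end{theorem}

For $f(x,u)=u$ on the torus, (ii) is Fathi's theorem \cite{Fa} for Lagrangians of quadratic growth. The next two examples have Hamiltonians of the same form $\frac12|F^*p|^2-p\cdot f_0-h$, and opposite behavior.

\begin{example}[Control of the acceleration]\label{ex:acc}
On $\T^d\times\R^d$ take $\dot x=v$ and $\dot v=b(x,v)+u$, with $b\in C^1$ and $|b|\le C(1+|v|)$. Let $\ell=\frac12|u|^2+h(x,v)$, where $h\ge0$ is $C^1$, coercive, and satisfies $|\nabla h|\le C(1+h)$. Any smooth curve $x(\cdot)$ is admissible, so the system is controllable. For an abnormal lift $(q_1,q_2)$ we would have $q_2=0$, and then $q_1=-\dot q_2=0$. So no trajectory is singular, and the linearization at every steady state is controllable. Convergence therefore holds for every such $h$, however complicated the turnpike is.
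\end{example}

\begin{example}[Controllability is not enough]\label{ex:heis}
On $\T\times\R^2$ take
\[
\dot\theta=1+x_1u_2-x_2u_1,\qquad\dot x=u,\qquad\ell=\tfrac12|u|^2+\tfrac12|x|^2 .
\]
The control fields and their bracket span $\R^3$, so the system is controllable in arbitrarily small time. Nevertheless, $\phi=0$ and $\Theta=e^{2\pi i\theta}/(2\pi)$ satisfy \eqref{eq:resdiff} with $c=0$ and $\omega=2\pi$. For $g=\re\Theta$, \eqref{eq:res} gives $V_g((\theta,0),T)\ge\cos(2\pi(\theta+T))/(2\pi)$, and the control $u=0$ gives equality.

This is not an isolated case. Take any smooth system on $\T^3$ with $m=2$ such that the range of $F$ is a contact distribution transverse to $f_0$. Let $\alpha$ be the contact form with $\alpha(f_0)=1$. Its Reeb field has the form $f_0+Fa$ and preserves $\alpha$. Hence $q=\alpha(y)$ is an abnormal lift of each Reeb orbit, with $q\cdot\dot y=1$. Every Reeb field on a closed three-manifold has a periodic orbit \cite{Ta}. By (iii), \emph{every} such system has a smooth cost for which convergence fails.
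\end{example}

Finally we return to the dynamics of \cite{EKPZ}, with general costs. Let $X=\R^n$ and $f=Ax+Bu$. The $U$-stabilizability assumed in \cite{EKPZ} provides a constant $\kappa$ with the following property. For every solution $(y_1,u_1)$ with $u_1\in L^2_{loc}([0,\infty);U)$ and every $x$, there is a solution $(y,u)$ with $U$-valued control, $y(0)=x$ and
\begin{equation}\label{eq:stab}
\|u-u_1\|_{L^2(0,\infty)}+\|y-y_1\|_{L^1(0,\infty)}\le\kappa|x-y_1(0)| .
\end{equation}

\begin{theorem}\label{th:linear}
Let $U$ be closed and convex. Assume \eqref{eq:stab}, and that the system has a steady state (which is automatic if $A$ is invertible). If
\begin{equation}\label{eq:hautus}
\operatorname{rank}\big[\,A-i\omega\,\mathrm{Id},\ B|_{\Ul}\,\big]=n\qquad\text{for all }\omega\in\R\setminus\{0\},
\end{equation}
then \textup{(L)} and convergence hold for every cost satisfying \textup{(H1)} and \textup{(H2)}.

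Conversely, suppose that $U$ is a polyhedron and that $A$ is invertible with semisimple imaginary eigenvalues. If \eqref{eq:hautus} fails, then convergence fails for some convex cost satisfying \textup{(H1)} and \textup{(H2)}.
\end{theorem}

For instance, the oscillator $\ddot y+y=u$ with $u\ge1$ is $U$-stabilizable, because adding a constant to the control does not change the state at time $2\pi$. By \cite{EKPZ}, convergence holds for its detectable quadratic tracking costs. But $\Ul=\{0\}$, so \eqref{eq:hautus} fails, and convergence fails for other convex costs.

\subsection{Related literature}

Turnpike theory and its links with dissipativity are surveyed in \cite{TZ}. The convergence of $V_g/T$ without coercivity was studied by Arisawa \cite{Ar}. For the control of the acceleration it was proved by Cardaliaguet and Mendico \cite{CM}. Example \ref{ex:acc} adds the next term of the expansion and a solution of the ergodic equation.

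Theorem \ref{th:main} has finite-state ancestors. These are the cyclicity theorem of max-plus algebra \cite{BCOQ} and the convergence criteria for value iteration in \cite{SF,AG}, where one computes the period of a critical graph. Condition (iii) is a continuous-time counterpart of aperiodicity. The almost periodicity of compact orbits of nonexpansive semigroups is classical \cite{DS}. The new step is to average the dynamic programming inequality against $e^{-i\omega T}$. This isolates a single frequency and produces a subsolution that is smooth in time, to which first-order variations can be applied.

The absence of singular minimizers is the usual hypothesis in the regularity theory of value functions \cite{CR}. Chitour, Jean and Tr\'elat \cite{CJT} showed that, for a fixed quadratic cost, generic systems defined by more than two vector fields have no nontrivial singular minimizers. We do not use their result, but it indicates the scope of Theorem \ref{th:drift}(ii).

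\subsection{Known results on the long-time behavior of Hamilton-Jacobi equations}

Convergence was proved by Namah and Roquejoffre \cite{NR} when the turnpike consists of steady states, and by Fathi \cite{Fa} for strictly convex superlinear Hamiltonians. Extensions are given in \cite{BS,Ro,DSi,Is,BIM,BLNP}. These works give sufficient conditions, which are pointwise inequalities on $H$ related to strict convexity or to the presence of equilibria. The idea of slightly changing the speed of an optimal curve, which we use in Section \ref{sec:affine}, comes from this literature; see especially \cite{DSi}. Examples of non-convergence appear in \cite{BS} and, for time-periodic Hamiltonians, in \cite{FM}. Recurrent solutions in the time-periodic case are described in \cite{BR,Ch}.

For non-coercive Hamiltonians, the driftless case is studied in \cite{CaM,SM}. S\'anchez Morgado \cite{SM} proves convergence there; in that case trajectories can still be reparametrized. With a drift this is no longer possible. Agrachev and Lee \cite{AL} then obtain solutions of the ergodic equation, and H\"older estimates for linear systems are proved in \cite{GM}. We know of no earlier necessary and sufficient condition for convergence in this generality, even for coercive Hamiltonians, and of no earlier result relating convergence to singular trajectories.

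Section \ref{sec:limit} contains the proof of Theorem \ref{th:main}, and Section \ref{sec:affine} those of Theorems \ref{th:costates}, \ref{th:drift} and \ref{th:linear}. Section \ref{sec:open} lists some open problems. The turnpike property is proved in Appendix \ref{app:turnpike}, and the estimates that give (L) in Appendix \ref{app:lip}.

\section{The limit regime and proof of Theorem \ref{th:main}}\label{sec:limit}

Assumption (H1) is in force from now on. We write $S_Tg:=V_g(\cdot,T)-cT$ for any continuous $g$ bounded from below. Dynamic programming gives $S_{T+s}g=S_T(S_sg)$. A trajectory is \emph{$\eps$-optimal} for $S_Tg(x)$ if $y(0)=x$ and $I(y;0,T)+g(y(T))\le S_Tg(x)+\eps$. Its final arcs are then $\eps$-optimal as well.

We have $|S_Tg_1-S_Tg_2|\le\sup|g_1-g_2|$, and continuous functions are uniform limits of smooth ones. So both (E) and convergence extend from $\G$ to all continuous $g$ bounded from below.

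\subsection{A priori bounds}

The set
\[
K_0:=\{x\in X:\ell(x,u)\le c+1\text{ for some }u\in U\}
\]
is compact, and $\ell-c>1$ outside it.

\begin{lemma}\label{le:bounds}
Suppose that $S_T0$ is bounded on each compact set, uniformly in $T$. Then $c\ge0$, and there is $C_0$ such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $I(y;s,t)\ge-C_0$ for every trajectory and all $s\le t$.
\item For every $R$ there is $R'$ such that, if $|\hat y(0)|\le R$ and $I(y;0,T)\le R$, then $|\hat y(t)|\le R'$ and $|I(y;s,t)|\le R'$ for $0\le s\le t\le T$.
\item $S_Tg\ge\inf g-C_0$. For each compact $K$ there are a compact $K'$ and a constant $C$ such that $S_Tg\le C+\max_{K'}g$ on $K$, for all $T$ and $g$.
\item If $g_k\to g$ locally uniformly, with a common lower bound, then $S_tg_k\to S_tg$ pointwise for each $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality $c\ge0$ follows from $\ell\ge0$.

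(a) Before the first visit to $K_0$ the integrand is positive. From then on the normalized cost is at least $\inf_T\inf_{K_0}S_T0$.

(b) By (a), $-C_0\le I(y;s,t)\le R+2C_0$. Given $t$, let $s$ be the last time in $[0,t]$ at which $y(s)\in K_0$, or $s=0$ if there is none. Then $t-s\le I(y;s,t)$, so
\[
\int_s^t(1+\ell)\le(2+c)(R+2C_0).
\]
By (H1), $\frac{d}{dt}\log(1+|\hat y|^2)\le2C(1+\ell)$. This bounds $|\hat y(t)|$.

(c) The lower bound follows from (a). For the upper bound, use as a competitor a $1$-optimal trajectory for $S_T0(x)$. It stays in a fixed compact set by (b).

(d) Fixing a competitor gives $\limsup S_tg_k(x)\le S_tg(x)$. Hence the $1/k$-optimal trajectories for $S_tg_k(x)$ have bounded normalized cost, and they end in a fixed compact set. Using them as competitors for $S_tg(x)$ gives the reverse inequality.
\end{proof}

\subsection{The almost periodic profile}

We assume (E) in the rest of this section. A \emph{profile} is a continuous function $w$ on $X\times\R$ that is bounded from below, is bounded and equicontinuous in $x$ on compact sets uniformly in $T$, and satisfies
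\begin{equation}\label{eq:profile}
S_t\,w(\cdot,T)=w(\cdot,T+t)\qquad(T\in\R,\ t\ge0).
\end{equation}

We use the following classical facts \cite[Sections 4.5 and 4.7]{ABHN}. Let $\eta$ be a bounded, uniformly continuous function on a half-line, with values in a Banach space.
\begin{itemize}
\item If the forward translates of $\eta$ form a relatively compact set in the uniform norm, then $\eta=w+o(1)$ at infinity, for a unique almost periodic function $w$ on $\R$.
\item An almost periodic $w$ satisfies $w(\cdot+\tau_k)\to w$ uniformly, for some $\tau_k\to\infty$.
\item The means $\langle e^{-i\omega T}w\rangle:=\lim_{N\to\infty}\frac1N\int_0^Ne^{-i\omega T}w(T)\,dT$ exist. If they vanish for all $\omega\ne0$, then $w$ is constant.
\end{itemize}

\begin{proposition}\label{pr:ap}
For every $g\in\G$ there is a profile $w_g$, almost periodic in $T$ with values in $C(K)$ for each compact $K$, such that $S_Tg-w_g(\cdot,T)\to0$ locally uniformly. Under \textup{(L)}, $w_g$ is locally Lipschitz in $x$, uniformly in $T$.
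\end{proposition}

\begin{proof}
Fix a compact set $K$.

\step{1}{Uniform continuity in time}
Let $x\in K$ and let $\delta$ be small. A solution with a fixed constant control on $[0,\delta]$ gives
\[
S_{T+\delta}g(x)\le C\delta+S_Tg(x'),\qquad|x'-x|\le C\delta .
\]
On the other hand, let $y$ be $\delta$-optimal for $S_{T+\delta}g(x)$. Then
\[
S_{T+\delta}g(x)\ge S_Tg(y(\delta))-(c+1)\delta .
\]
By Lemma \ref{le:bounds}, $y$ stays in a fixed compact set and $\int_0^\delta(1+\ell)\le C$. By (H1), for every $\eps>0$ we have $|f|\le\eps(1+\ell)+C_\eps$ on that set. So $|y(\delta)-x|\le C\eps+C_\eps\delta$. With (E), this shows that $T\mapsto S_Tg\in C(K)$ is uniformly continuous.

\step{2}{Compactness of the translates}
Put $g_s:=S_sg$. These functions have a common lower bound. Let $y$ be $\eps$-optimal for $S_Tg_s(x)=S_{T+s}g(x)$, with $x\in K$ and $\eps\le1$. Then $I(y;0,T)\le R_K$, where $R_K$ does not depend on $s$ or $T$.

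If $T\ge T_K:=R_K+C_0+1$, Lemma \ref{le:bounds}(a) shows that $y$ visits $K_0$ at some time $t_0$. The final arc is $1$-optimal, so $I(y;t_0,T)\le R_{K_0}$. By Lemma \ref{le:bounds}(b), $y(T)$ lies in a compact set $K_1$ that depends only on $g$. Using $y$ as a competitor for $S_Tg_{s'}(x)$, and then exchanging $s$ and $s'$, we get
\[
\sup_{T\ge T_K}\|S_{T+s}g-S_{T+s'}g\|_{C(K)}\le\|g_s-g_{s'}\|_{C(K_1)} .
\]
By (E) and Ascoli's theorem, $\{g_s\}$ is relatively compact in $C(K_1)$. Hence the translates of $T\mapsto S_Tg\in C(K)$ are relatively compact on $[T_K,\infty)$.

\step{3}{Conclusion}
We obtain $w_g$ on $K\times\R$, and by uniqueness on $X\times\R$. A diagonal argument gives $\tau_k\to\infty$ such that $w_g(\cdot,T)=\lim_kS_{T+\tau_k}g$ locally uniformly, for every $T$. So $w_g$ inherits the bounds and the moduli of continuity of $S_Tg$. Finally, \eqref{eq:profile} follows from Lemma \ref{le:bounds}(d).
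\end{proof}

\begin{lemma}\label{le:comp}
If two profiles satisfy $w_1\le w_2$ on $\A\times\R$, then $w_1\le w_2$ on $X\times\R$.
\end{lemma}

\begin{proof}
Fix $(x,T)$ and $\eps\in(0,1)$. Let $y$ be $\eps$-optimal for $w_2(x,T)=S_Nw_2(\cdot,T-N)(x)$. Then $I(y;0,N)$ is bounded independently of $N$. By Proposition \ref{pr:turnpike}, for large $N$ there is $t\le N$ with $\dist(y(t),\A)<\eps$. By \eqref{eq:profile},
\begin{align*}
w_1(x,T)&\le I(y;0,t)+w_1(y(t),T-t),\\
w_2(x,T)&\ge I(y;0,t)+w_2(y(t),T-t)-\eps .
\end{align*}
Subtract, let $\eps\to0$, and use the equicontinuity of $w_1$ and $w_2$ near $\A$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

The first assertion is Proposition \ref{pr:ap}. If $S_Tg$ converges, then $w_g$ does not depend on $T$. So the limit satisfies $S_tW_g=W_g$, which is the last assertion. It remains to prove the equivalences.

\step{1}{(i) implies (ii)}
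Let $W:=\lim S_T0$. Since $S_tW=W$,
\begin{equation}\label{eq:sub}
I(y;0,t)+W(y(t))-W(y(0))\ge0
\end{equation}
for every trajectory. Let $x\in\A$ and $g:=W+|\cdot-x|$. Then $S_Tg\ge W$. A free loop $y_k$ at $x$, with durations $\tau_k$, gives $S_{\tau_k}g(y_k(0))\le W(x)+o(1)$. By (E) and (i), it follows that $S_Tg(x)\to W(x)$.

Given $T_k\to\infty$, let $z_k$ be $1/k$-optimal for $S_{T_k}g(x)$. Then
\[
\big[I(z_k;0,T_k)+W(z_k(T_k))-W(x)\big]+|z_k(T_k)-x|\longrightarrow0 .
\]
Both terms are nonnegative, so each tends to zero. Hence $(z_k)$ is a free loop at $x$.

\step{2}{(ii) implies (iii), and (iii) implies (iv)}
For the first implication take $T_k=(2k+1)\pi/|\omega|$. For the second, apply \eqref{eq:res} to a free loop at $x\in\A$. This gives $|e^{-i\omega T_k}-1|\,|\Theta(x)|\to0$, so (iii) forces $\Theta(x)=0$.

\step{3}{(iv) implies (i)}
Let $g\in\G$ and $\omega\ne0$, and set
\begin{equation}\label{eq:means}
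\phi(x):=\langle w_g(x,\cdot)\rangle,\qquad\Theta(x):=\langle e^{-i\omega T}w_g(x,\cdot)\rangle .
\end{equation}
These functions are continuous. Fix a trajectory on $[0,t]$. By \eqref{eq:profile}, the almost periodic function
\[
D(T):=I(y;0,t)+w_g(y(t),T)-w_g(y(0),T+t)
\]
is nonnegative. Therefore $|\langle e^{-i\omega T}D\rangle|\le\langle D\rangle$, that is,
\[
\big|\Theta(y(t))-e^{i\omega t}\Theta(y(0))\big|\le I(y;0,t)+\phi(y(t))-\phi(y(0)).
\]
So $(\phi,\Theta)$ is a resonant pair, and $\Theta=0$ on $\A$ by (iv). Since $\omega\ne0$ is arbitrary, $w_g(x,\cdot)$ is constant for each $x\in\A$. Applying Lemma \ref{le:comp} to $w_g$ and its time translates shows that $w_g$ does not depend on $T$. This proves (i). \qed

\begin{remark}\label{rk:lambda}
Suppose that convergence holds and that $\A$ is the image of a periodic, possibly constant, trajectory of mean cost $c$. Each limit $W_g$ satisfies \eqref{eq:sub}. Equality holds over a full period, hence on every subarc. So $W_g-W$ is constant on $\A$, and by Lemma \ref{le:comp} it is constant on $X$. This constant is $\lambda(g)$.
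\end{remark}

\section{Control-affine systems and proofs of Theorems \ref{th:costates}--\ref{th:linear}}\label{sec:affine}

We now assume (H2) as well. For $x$ in a compact set it gives $\ell+|\ell_x|\le C(1+|u|^2)$ and $|\ell_u|\le C(1+|u|)$.

We use the standard compactness property of control-affine problems. Suppose that trajectories $(y_k,u_k)$ stay in a compact set and have bounded cost on $[0,N]$. Then, along a subsequence, $u_k\rightharpoonup u$ in $L^2$ and $y_k\to y$ uniformly. The limit is a trajectory, and its cost is at most the lower limit of the costs. In particular, whenever there is a competitor, optimal trajectories exist, with free or fixed final point. Also, $V_g(\cdot,T)$ is lower semicontinuous.

\subsection{A trajectory that carries the oscillation}

\begin{lemma}\label{le:free}
Assume \textup{(E)}, and suppose that convergence fails. Then there are a resonant pair $(\phi,\Theta)$, of frequency $\omega$, and a bounded trajectory on $[0,\infty)$ with $x:=y(0)\in\A$ and $\Theta(x)\ne0$, such that for all $t\ge0$
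\begin{equation}\label{eq:free}
I(y;0,t)+\phi(y(t))-\phi(x)=0,\qquad\Theta(y(t))=e^{i\omega t}\Theta(x).
\end{equation}
This trajectory is minimizing and nonconstant. Under \textup{(L)}, $\phi$ and $\Theta$ are locally Lipschitz.
\end{lemma}

\begin{proof}
By Step 3 of the previous proof, there are $g\in\G$, $\omega\ne0$ and $x\in\A$ for which the pair \eqref{eq:means} has $\Theta(x)\neq0$. Under (L) this pair is locally Lipschitz.

Let $y_k$ be a free loop at $x$. The right-hand side of \eqref{eq:res} is nonnegative and additive under concatenation. For $y_k$ it tends to zero on $[0,T_k]$, hence on every $[0,t]$. By Lemma \ref{le:bounds}(b) and compactness, a subsequence converges on bounded intervals to a bounded trajectory $y$. Lower semicontinuity gives the first identity in \eqref{eq:free}, and then \eqref{eq:res} gives the second.

The first identity shows that $y$ is minimizing, because the right-hand side of \eqref{eq:res} is nonnegative for every competitor. The second shows that $y$ is not constant.
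\end{proof}

\subsection{Proof of Theorem \ref{th:costates}}

Take $(y,u)$, $\phi$ and $\Theta$ from Lemma \ref{le:free}, and put $e_0:=|\omega\Theta(x)|$. Fix a sign and let $e:=\pm e_0$. Choose $\zeta\in\C$ with $|\zeta|=1$ and $\re(i\omega\zeta\Theta(x))=e$, and define
\[
\psi(z,t):=\phi(z)+\re\big(\zeta e^{-i\omega t}\Theta(z)\big).
\]
By \eqref{eq:res}, every trajectory $z$ satisfies $\psi(z(s),s)-\psi(z(t),t)\le I(z;s,t)$. By \eqref{eq:free}, equality holds along $y$, and $\partial_t\psi(y(t),t)=-e$.

\step{1}{Removing the state equation}
Let $M$ be a Lipschitz constant of $\psi(\cdot,t)$, uniform in $t$, on the set of points within distance $2$ of the image of $y$. Let $z$ be any absolutely continuous curve within distance $1$ of that image. Then, for a.e. $t$ and all $v\in U$,
\begin{equation}\label{eq:penal}
-\frac{d}{dt}\psi(z(t),t)\le\ell(z(t),v)-c+M\,|\dot z(t)-f(z(t),v)| .
\end{equation}
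Indeed, let $t$ be a point where $z$ and $\psi(z(\cdot),\cdot)$ are differentiable. The trajectory that leaves $z(t)$ at time $t$ with constant control $v$ is, at time $t+\delta$, at distance $\delta|\dot z(t)-f(z(t),v)|+o(\delta)$ from $z(t+\delta)$. Apply the inequality for $\psi$ to this trajectory, divide by $\delta$, and let $\delta\to0^+$.

\step{2}{Variations of state, control and time}
Let $Y$ be the convex set of triples $(\xi,\rho,v)$, where $\xi\in C^1_c((0,\infty);\R^n)$, $\rho\in C_c((0,\infty))$, and $v\in L^2_{loc}([0,\infty);U)$ equals $u$ outside a bounded set. Take $N$ so large that $\xi$, $\rho$ and $v-u$ vanish on $[N,\infty)$. For small $\eps>0$ set
\[
t_\eps(s):=s+\eps\int_0^s\rho,\qquad y_\eps:=y+\eps\xi,\qquad u_\eps:=u+\eps(v-u).
\]
Integrate \eqref{eq:penal} along $z=y_\eps\circ t_\eps^{-1}$ with control $u_\eps\circ t_\eps^{-1}$, and return to the variable $s$. This gives
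\begin{multline*}
\psi(x,0)-\psi(y(N),t_\eps(N))\\
\le\int_0^N\Big[(1+\eps\rho)\big(\ell(y_\eps,u_\eps)-c\big)+M\big|\dot y_\eps-(1+\eps\rho)f(y_\eps,u_\eps)\big|\Big]ds .
\end{multline*}
At $\eps=0$ both sides equal $I(y;0,N)$. The left-hand side is $I(y;0,N)+\eps e\int\rho+o(\eps)$. On the right we use the convexity of $\ell$ in $u$ and dominated convergence. Dividing by $\eps$ and letting $\eps\to0$, we obtain
\begin{equation}\label{eq:var}
0\le\int_0^\infty\Big[\rho\,(\ell-c-e)+\ell_x\cdot\xi+\ell(y,v)-\ell+M|r|\Big]ds,
\end{equation}
where
\[
r:=f_x\xi+F(y)(v-u)+\rho f-\dot\xi .
\]
Functions written without arguments are evaluated at $(y,u)$.

\step{3}{The multiplier}
Let $P$ be the ball of radius $M$ in $L^\infty(0,\infty;\R^n)$. It is convex and weak-$*$ compact, and $\int M|r|=\max_{p\in P}\int p\cdot r$. With $p\cdot r$ in place of $M|r|$, the integral in \eqref{eq:var} is affine and weak-$*$ continuous in $p$, and convex on $Y$. Under these conditions Fan's minimax theorem \cite{Fan} gives $\max_P\inf_Y=\inf_Y\max_P$. So there is $p\in P$ such that, for all $(\xi,\rho,v)\in Y$,
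\begin{multline*}
0\le\int_0^\infty\Big[\rho\,(\ell+p\cdot f-c-e)+(\ell_x+f_x^*p)\cdot\xi-p\cdot\dot\xi\\
+\big(\ell(y,v)+p\cdot f(y,v)\big)-(\ell+p\cdot f)\Big]ds .
\end{multline*}
Varying $\rho$ alone gives $\ell+p\cdot f=c+e$ a.e. Varying $\xi$ alone gives $\dot p=-f_x^*p-\ell_x$. Finally, let $v$ take a constant value from a countable dense subset of $U$ on an arbitrary bounded measurable set. This shows that $u(t)$ minimizes $\ell(y,\cdot)+p\cdot f(y,\cdot)$ over $U$ for a.e. $t$, that is, $\ell+p\cdot f=-H(y,p)$.

The two choices of sign give $p_+$ and $p_-$. The minimum condition implies $\ell_u+F^*p_\pm\perp\Ul$. Subtracting the relations for $p_+$ and $p_-$ gives \eqref{eq:clock}. \qed

\subsection{Proof of Theorem \ref{th:drift}}

We first recall a standard consequence of nonsingularity.

\begin{lemma}\label{le:ift}
Let $U=\R^m$, and let $(y,u)$ be a trajectory on $[0,t]$ that is not singular. For $(x_0,x_1,\tau)$ near $(y(0),y(t),t)$ there is a trajectory from $x_0$ to $x_1$, of duration $\tau$, whose cost $\Gamma(x_0,x_1,\tau)$ is a $C^1$ function. At $(y(0),y(t),t)$ this cost equals that of $(y,u)$.
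\end{lemma}

\begin{proof}
Solve $\dot z=(\tau/t)f(z,v)$ on $[0,t]$ with $z(0)=x_0$. The final point $z(t)$ and the cost $(\tau/t)\int_0^t\ell(z,v)$ are $C^1$ functions of $(x_0,\tau,v)$ near $(y(0),t,u)$, for $v\in L^2$. A covector that annihilates the range of $\partial_vz(t)$ is the final value of an abnormal lift, unless it is zero. So this derivative is onto. Restrict $v-u$ to an $n$-dimensional subspace on which it is invertible, and apply the implicit function theorem.
\end{proof}

\step{1}{Proof of (i) and (ii)}
Take the trajectory of Lemma \ref{le:free}, and suppose that it is not singular on some $[0,t]$. For $\tau$ near $t$ put
\[
\delta(\tau):=\Gamma(x,y(t),\tau)-c\tau+\phi(y(t))-\phi(x).
\]
This function is $C^1$, and $\delta(t)=0$. But \eqref{eq:res} and \eqref{eq:free} give
\[
\delta(\tau)\ge|\Theta(x)|\,\big|e^{i\omega(t-\tau)}-1\big| ,
\]
which is incompatible with differentiability at $\tau=t$. So the trajectory is singular on every $[0,t]$. The last assertion of (i) is \eqref{eq:clock} with $\Ul=\R^m$.

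Under the assumptions of (ii), property (L) is proved in Proposition \ref{pr:lipnl}. Convergence then follows from (i).

\step{2}{Proof of (iii)}
Let $\bar u$ be the control of $\bar y$, and let $\Sigma$ be the circle traced by $\bar y$. The quantity $q\cdot\dot{\bar y}$ has derivative $q\cdot F\dot{\bar u}=0$, so we may assume $q\cdot\dot{\bar y}=1$. The hyperplanes $q(t)^\perp$ are transverse to $\Sigma$. Hence the formula
\[
\theta(\bar y(t)+\eta):=t\qquad(\eta\perp q(t),\ \eta\text{ small})
\]
defines a smooth function $\theta$, with values in $\R/\tau\mathbb Z$, in a tubular neighborhood of $\Sigma$. It satisfies $\nabla\theta(\bar y(t))=q(t)$.

Choose a smooth compactly supported $a$ with $a(\bar y(t))=\bar u(t)$. Choose a smooth $h$ that is positive off $\Sigma$, equals $\dist(\cdot,\Sigma)^2$ near $\Sigma$, and equals $|\hat x|^2$ outside a compact set. Let $\ell:=\frac12|u-a(x)|^2+h(x)$, and write
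\[
\nabla\theta\cdot f(x,u)-1=G(x)+(F^*\nabla\theta)\cdot(u-a(x)),\qquad G:=\nabla\theta\cdot(f_0+Fa)-1 .
\]
On $\Sigma$ we have $F^*\nabla\theta=0$ and $G=0$, and also
\[
\nabla G=D^2\theta\,\dot{\bar y}+f_x^*q+Da^*F^*q=\dot q+f_x^*q=0 .
\]
Therefore $|\nabla\theta\cdot f-1|\le C\ell$ near $\Sigma$, for all $u$.

Let $\chi$ be a cutoff function supported in this neighborhood and equal to $1$ near $\Sigma$. Put $\omega:=2\pi/\tau$ and $\Theta:=\eps\chi e^{i\omega\theta}$. On the support of $\nabla\chi$ the function $h$ has a positive lower bound, so $|\nabla\chi\cdot f|\le C\ell$. Hence, for small $\eps$,
\[
|\nabla\Theta\cdot f-i\omega\Theta|\le\eps\big(\omega|\chi|\,|\nabla\theta\cdot f-1|+|\nabla\chi\cdot f|\big)\le\ell .
\]
This is \eqref{eq:resdiff} with $c=0$ and $\phi=0$. For $g:=\re\Theta$, \eqref{eq:res} gives $V_g(\bar y(0),T)\ge\eps\cos\omega T$. The trajectory $\bar y$ has zero running cost and gives equality. \qed

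\subsection{Proof of Theorem \ref{th:linear}}

\step{1}{Sufficiency}
Property (L) is proved in Proposition \ref{pr:liplin}. If convergence fails, Theorem \ref{th:costates} gives a bounded trajectory $y$ and a bounded solution of $\dot q=-A^*q$ on $[0,\infty)$, with $q\cdot\dot y=1$ and $B^*q\perp\Ul$. Since $q$ is bounded,
\[
q(t)=q_0+\sum_{\omega\ne0}e^{-i\omega t}z_\omega+r(t).
\]
Here the sum is finite, $q_0$ is constant, $z_\omega^*A=i\omega z_\omega^*$ (with $^*$ still the plain transpose), and $r$ and $\dot r$ decay exponentially.

Taking means of $e^{i\omega t}q(t)\cdot Bv$ gives $z_\omega^*Bv=0$ for $v\in\Ul$. So $z_\omega=0$ by \eqref{eq:hautus}. Then
\[
t=\int_0^tq\cdot\dot y=\big[q\cdot y\big]_0^t-\int_0^t\dot r\cdot y ,
\]
and the right-hand side is bounded. This is a contradiction.

\step{2}{Necessity}
Suppose that $z\in\C^n\setminus\{0\}$ and $\omega\ne0$ satisfy $z^*A=i\omega z^*$ and $z^*B\Ul=0$. The polyhedron $U\cap\Ul^\perp$ contains no line, so it has a vertex $u_0$. Its tangent cone at $u_0$ is closed and pointed, and $U=\Ul+(U\cap\Ul^\perp)$. Hence there is $\nu\in\Ul^\perp$ such that
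\[
|z^*B(u-u_0)|\le\nu\cdot(u-u_0)\qquad\text{for all }u\in U .
\]
Put $y_0:=-A^{-1}Bu_0$ and $\Theta(x):=z^*(x-y_0)$. Then $\nabla\Theta\cdot f-i\omega\Theta=z^*B(u-u_0)$.

Since $i\omega$ is semisimple, there is $\eta\in\C^n$ with $A\eta=i\omega\eta$ and $z^*\eta=1$. Also $z^*\bar\eta=0$, because $\bar\eta$ belongs to a different eigenvalue. The curve $\bar y(t):=y_0+2\re(e^{i\omega t}\eta)$ is a trajectory with control $u_0$, and $\Theta(\bar y(t))=e^{i\omega t}$.

Let $K$ be a closed ball containing this curve, and set
\[
\ell:=\tfrac12|u-u_0+\nu|^2+\dist(x,K)^2,\qquad c:=\tfrac12|\nu|^2,\qquad g:=\max\{\re\Theta,-1\}.
\]
The cost is convex and satisfies (H1) and (H2). Since $\ell-c\ge\nu\cdot(u-u_0)$, \eqref{eq:resdiff} holds with $\phi=0$. Hence $V_g(\bar y(0),T)-cT\ge\cos\omega T$, and $\bar y$ gives equality. \qed

\section{Conclusions and open problems}\label{sec:open}

Once the normalized value functions are compact, the expansion of \cite{EKPZ} does not depend on the turnpike being steady. It depends only on whether the turnpike can change its phase at no cost. Controllability of the system does not guarantee this. For unconstrained control-affine systems, controllability of the linearization along the optimal motion does. Several questions remain.

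\subsection{Singular trajectories with zero Hamiltonian}
Under (L), only singular trajectories with $q\cdot\dot y\ne0$ can obstruct convergence. Under (E) alone we do not know whether the others can.

\subsection{Non-periodic obstructions}
The criterion of Theorem \ref{th:main} is exact, whereas \eqref{eq:clock} is only shown to be necessary for non-convergence. The converse in Theorem \ref{th:drift}(iii) treats periodic trajectories. It would be interesting to know which non-periodic invariant sets of singular trajectories carry a resonant pair.

\subsection{Infinite dimension}
The proof of Theorem \ref{th:main} uses finite dimension only through compactness. For controlled wave or Schr\"odinger equations, the main difficulty is to obtain a substitute for (E).

\appendix

\section{Proof of the turnpike property}\label{app:turnpike}

\begin{proof}[Proof of Proposition \ref{pr:turnpike}]
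A diagonal argument shows that $\A$ is closed. If $(y_k)$ is a free loop, then for large $k$ the curve $y_k$ visits $K_0$. From that time on its normalized cost is at most $1+C_0$. By Lemma \ref{le:bounds}(b), its final point lies in a fixed compact set. So $\A$ is compact.

Suppose that the estimate fails for some $R$ and $\eps$, with the convention $\dist(\cdot,\emptyset)=\infty$. Then there are trajectories $y_k$, satisfying the assumed bounds, for which the set of times with $\dist(y_k(t),\A)\ge\eps$ has measure greater than $k^2$. This set contains $k$ times at mutual distance at least $k$.

By Lemma \ref{le:bounds}(b), the corresponding points $(y_k(t),I(y_k;0,t))$ lie in a fixed compact subset of $X\times\R$. So two of these times, $s_k<t_k$, satisfy
\[
t_k-s_k\ge k,\qquad|y_k(t_k)-y_k(s_k)|\to0,\qquad I(y_k;s_k,t_k)\to0 .
\]
Along a subsequence $y_k(s_k)\to x$, with $\dist(x,\A)\ge\eps$. But the arcs $y_k|_{[s_k,t_k]}$ form a free loop at $x$, a contradiction.

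Applying the estimate to $1$-optimal trajectories for $S_T0(x)$, with $T$ large, shows that $\A$ is nonempty.
\end{proof}

\section{Lipschitz estimates uniform in the horizon}\label{app:lip}

We assume (H1) and (H2). The \emph{linear case} is the setting of Theorem \ref{th:linear}, and the \emph{controllable case} is that of Theorem \ref{th:drift}(ii).

\begin{lemma}\label{le:track}
In the linear case there is $\gamma>0$, and for each $R$ a constant $C_R$, with the following property. Let $(y_1,u_1)$ be a trajectory on $[0,T]$ with $\int_0^t\ell(y_1,u_1)\le R(1+t)$ for $t\le T$, and let $\delta:=|x-y_1(0)|\le R$. Then some trajectory with $y(0)=x$ satisfies
\[
|y(T)-y_1(T)|\le C_R\,\delta e^{-\gamma T},\qquad\int_0^T\ell(y,u)\le\int_0^T\ell(y_1,u_1)+C_R\,\delta .
\]
\end{lemma}

\begin{proof}
Extend $u_1$ by a constant beyond $T$, and apply \eqref{eq:stab}. At some time $t_1\in[1,1+2\kappa]$ we have $|y(t_1)-y_1(t_1)|\le\delta/2$. By the equation, $|y-y_1|\le C\delta$ on $[0,t_1]$. Apply \eqref{eq:stab} again from time $t_1$, and repeat. For some $\gamma>0$ the resulting trajectory satisfies
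\[
|y(t)-y_1(t)|\le C\delta e^{-\gamma t},\qquad\int_0^\infty e^{2\gamma t}|u-u_1|^2\,dt\le C\delta^2 .
\]
Write $\ell_1:=\ell(y_1,u_1)$. By (H2), $\log(1+\ell)$ is Lipschitz in $x$ and $\sqrt{1+\ell}$ is Lipschitz in $u$. Hence
\[
\ell(y,u)-\ell_1\le C_R\Big(|y-y_1|(1+\ell_1)+|u-u_1|\sqrt{1+\ell_1}+|u-u_1|^2\Big).
\]
An integration by parts gives $\int_0^Te^{-\gamma t}(1+\ell_1)\,dt\le C_R$. The claim now follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{le:B}
In both cases there is $c$ such that $V_0(\cdot,T)-cT$ is bounded on each compact set, uniformly in $T$. Thus Lemma \ref{le:bounds} applies.
\end{lemma}

\begin{proof}
Let $\mu(T)$ be the infimum of $\int_0^T\ell$ over all trajectories. The function $\mu$ is nonnegative and superadditive. It grows at most linearly, since there is a periodic or constant trajectory. So
\[
c:=\lim_{T\to\infty}\mu(T)/T=\sup_{T>0}\mu(T)/T
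\]
is finite. We define $I$ and $K_0$ with this constant.

\step{1}{Upper bound}
Since $V_0$ is nondecreasing in $T$, we may assume $T\ge1$. We use a maximal-point argument as in \cite{Pe}. Take a trajectory on $[0,N]$ with $I(y;0,N)\le1$, and let $t_0$ maximize $G(t):=I(y;0,t)-t/T$. We have
\[
G(t_0)\ge0,\qquad G(N)\le1-N/T,\qquad G'\ge-(c+1).
\]
So $N-t_0\ge T$ if $N$ is large. The shifted trajectory $y_1:=y(t_0+\cdot)$ satisfies $I(y_1;0,t)\le t/T$ on $[0,T]$. In particular $y_1(0)\in K_0$.

Let $x$ lie in a compact set $K$. In the controllable case, steer $x$ to $y_1(0)$ and then follow $y_1$. In the linear case, apply Lemma \ref{le:track}. Either way, $V_0(x,T)\le cT+C_K$.

\step{2}{Lower bound in the controllable case}
A closed trajectory has $I\ge0$, as one sees by repeating it and using the definition of $c$. An arc with both ends in $K_0$ can be closed at bounded cost, so it has $I\ge-C$. The parts of a trajectory before its first visit and after its last visit to $K_0$ have $I\ge0$. So $I\ge-C$ for every trajectory.

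\step{3}{Lower bound in the linear case}
Suppose that $I(y;0,T)=-N<0$. Then $c>0$. Let $t_0$ maximize $I(y;0,\cdot)$ on $[0,T]$, and let $t_1$ minimize it on $[t_0,T]$. Then $I(y;t_0,t_1)\le-N$, and
\[
I(y;t_0,t)\le0,\qquad I(y;t,t_1)\le0\qquad\text{for }t\in[t_0,t_1].
\]
So both ends of this arc lie in $K_0$, and its duration $\tau$ is at least $N/c$.

Apply Lemma \ref{le:track} to this arc. From any point within distance $1$ of $K_0$ we get a trajectory of duration $\tau$ with $I\le C_1-N$, which ends within distance $C_1e^{-\gamma N/c}$ of $K_0$. The constant $C_1$ does not depend on $N$. If $N>C_1$ and $C_1e^{-\gamma N/c}\le1$, we can repeat the construction indefinitely. This gives $\mu(k\tau)\le k(c\tau+C_1-N)$ for all $k$, contradicting the definition of $c$. So $N$ is bounded.
\end{proof}

\begin{proposition}\label{pr:liplin}
Property \textup{(L)} holds in the linear case.
\end{proposition}

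\begin{proof}
Boundedness follows from Lemmas \ref{le:B} and \ref{le:bounds}(c). Let $x_1,x_2$ lie in a compact set, and let $y_1$ be optimal for $V_g(x_1,T)$. By Lemma \ref{le:bounds}, $y_1$ stays in a fixed compact set and $I(y_1;0,t)\le R'$ for all $t\le T$. Lemma \ref{le:track} and the local Lipschitz continuity of $g$ then give $V_g(x_2,T)\le V_g(x_1,T)+C|x_1-x_2|$, with $C$ independent of $T$.
\end{proof}

\begin{proposition}\label{pr:lipnl}
Property \textup{(L)} holds in the controllable case.
\end{proposition}

\begin{proof}
Boundedness again follows from Lemmas \ref{le:B} and \ref{le:bounds}(c). Let $g\in\G$ and $K=\{|\hat x|\le R\}$. Let $g_\delta$, $0<\delta\le1$, be mollifications of $g$. They have a common lower bound, and they are bounded in $C^1$ on compact sets uniformly in $\delta$.

Let $(y,u)$ be optimal for $V_{g_\delta}(x,T)$, with $x\in K$. By Lemma \ref{le:bounds}, uniformly in $(x,T,\delta)$, the curve $y$ stays in a compact set, $|I(y;s,t)|\le R'$, and $u$ is bounded in $L^2$ on intervals of length one. The costate $p$ satisfies
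\[
\dot p=-f_x^*p-\ell_x,\qquad p(T)=\nabla g_\delta(y(T)),\qquad\ell_u+F^*p=0 .
\]
We claim that $|p|\le M$ on $[0,T]$, with $M$ independent of $(x,T,\delta)$.

\step{1}{Blow-up}
Otherwise there are optimal trajectories $(y_j,u_j)$ on $[0,T_j]$, and times $t_j$, with $\lambda_j:=|p_j(t_j)|=\max|p_j|\to\infty$. Gronwall's lemma gives $|p_j(t)|\le Ce^{C(T_j-t)}$, so $T_j-t_j\to\infty$. Shift time so that $t_j=0$, and put $q_j:=p_j/\lambda_j$.

Along a subsequence, $(y_j,u_j)$ converges on bounded intervals to a trajectory $(y,u)$ on $[0,\infty)$ with $-C_0\le I(y;0,t)\le R'$. Since $f$ is affine in $u$, $f_x(y_j,u_j)\rightharpoonup f_x(y,u)$ in $L^2_{loc}$. The terms $\ell_x/\lambda_j$ and $\ell_u/\lambda_j$ tend to zero in $L^1_{loc}$. Hence a subsequence of $q_j$ converges locally uniformly to an abnormal lift $q$ of $(y,u)$, with $|q(t)|\le|q(0)|=1$.

\step{2}{The limit is constant}
Suppose that $y(t)\ne y(0)$ for some $t$. Let $(z,v)$ be a minimizing trajectory on $[0,t]$ with the same endpoints as $y$. It is nonconstant, so it is not singular. By Lemma \ref{le:ift}, $y_j(0)$ can be steered to $y_j(t)$ in time $t$ at a cost that tends to that of $(z,v)$. Since $(y_j,u_j)$ is minimizing,
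\[
\int_0^t\ell(y,u)\le\liminf_j\int_0^t\ell(y_j,u_j)\le\int_0^t\ell(z,v).
\]
So $(y,u)$ is minimizing, nonconstant and singular on $[0,t]$, which is excluded.

\step{3}{The limit cannot be constant}
We now have $y\equiv\bar y$, and $u\equiv\bar u$ because $F(\bar y)$ is injective. The bounds on $I$ give $\ell(\bar y,\bar u)=c$. By Lemma \ref{le:bounds}(a) every steady state has cost at least $c$, so $(\bar y,\bar u)$ minimizes the steady problem.

Put $A:=f_x(\bar y,\bar u)$ and $B:=F(\bar y)$, and choose a matrix $\Lambda$ such that $A+B\Lambda$ is Hurwitz. Since $\dot q=-A^*q$ and $B^*q=0$, the quantity $q(t)\cdot e^{t(A+B\Lambda)}q(0)$ is constant. It equals $1$ at $t=0$ and tends to $0$ as $t\to\infty$. This contradiction proves the claim.

\step{4}{Conclusion}
Let $x\in K$. Using an optimal control for $x$ from a nearby point $x'$ gives
\[
V_{g_\delta}(x',T)\le V_{g_\delta}(x,T)+p(0)\cdot(x'-x)+o(|x'-x|).
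\]
So along any segment in $K$, parametrized by arc length, $V_{g_\delta}(\cdot,T)$ is lower semicontinuous and its upper right Dini derivative is at most $M$. It is therefore $M$-Lipschitz on $K$. We let $\delta\to0$, using Lemma \ref{le:bounds}(d).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} A. Agrachev and P. W. Y. Lee, \emph{Continuity of optimal control costs and its application to weak KAM theory}, Calc. Var. Partial Differential Equations 39 (2010).

\bibitem{AG} M. Akian and S. Gaubert, \emph{Spectral theorem for convex monotone homogeneous maps, and ergodic control}, Nonlinear Anal. 52 (2003).

\bibitem{ABHN} W. Arendt, C. J. K. Batty, M. Hieber and F. Neubrander, \emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed., Birkh\"auser, 2011.

\bibitem{Ar} M. Arisawa, \emph{Ergodic problem for the Hamilton-Jacobi-Bellman equation, I and II}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997) and 15 (1998).

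\bibitem{BCOQ} F. Baccelli, G. Cohen, G. J. Olsder and J.-P. Quadrat, \emph{Synchronization and Linearity}, Wiley, 1992.

\bibitem{BCD} M. Bardi and I. Capuzzo-Dolcetta, \emph{Optimal Control and Viscosity Solutions of Hamilton-Jacobi-Bellman Equations}, Birkh\"auser, 1997.

\bibitem{BIM} G. Barles, H. Ishii and H. Mitake, \emph{A new PDE approach to the large time asymptotics of solutions of Hamilton-Jacobi equations}, Bull. Math. Sci. 3 (2013).

\bibitem{BLNP} G. Barles, O. Ley, T.-T. Nguyen and T. V. Phan, \emph{Large time behavior of unbounded solutions of first-order Hamilton-Jacobi equations in $\R^N$}, Asymptot. Anal. 112 (2019).

\bibitem{BS} G. Barles and P. E. Souganidis, \emph{On the large time behavior of solutions of Hamilton-Jacobi equations}, SIAM J. Math. Anal. 31 (2000).

\bibitem{BR} P. Bernard and J.-M. Roquejoffre, \emph{Convergence to time-periodic solutions in time-periodic Hamilton-Jacobi equations on the circle}, Comm. Partial Differential Equations 29 (2004).

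\bibitem{CaM} P. Cannarsa and C. Mendico, \emph{Asymptotic analysis for Hamilton-Jacobi-Bellman equations on Euclidean space}, arXiv:2012.09099.

\bibitem{CR} P. Cannarsa and L. Rifford, \emph{Semiconcavity results for optimal control problems admitting no singular minimizing controls}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008).

\bibitem{CM} P. Cardaliaguet and C. Mendico, \emph{Ergodic behavior of control and mean field games problems depending on acceleration}, Nonlinear Anal. 203 (2021).

\bibitem{Ch} S. Charfi, \emph{Representation of global viscosity solutions for Tonelli Hamiltonians}, arXiv:2503.16035.

\bibitem{CJT} Y. Chitour, F. Jean and E. Tr\'elat, \emph{Singular trajectories of control-affine systems}, SIAM J. Control Optim. 47 (2008).

\bibitem{DS} C. M. Dafermos and M. Slemrod, \emph{Asymptotic behavior of nonlinear contraction semigroups}, J. Funct. Anal. 13 (1973).

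\bibitem{DSi} A. Davini and A. Siconolfi, \emph{A generalized dynamical approach to the large time behavior of solutions of Hamilton-Jacobi equations}, SIAM J. Math. Anal. 38 (2006).

\bibitem{EKPZ} C. Esteve, H. Kouhkouh, D. Pighin and E. Zuazua, \emph{The turnpike property and the long-time behavior of the Hamilton-Jacobi-Bellman equation for finite-dimensional LQ control problems}, Math. Control Signals Systems 34 (2022).

\bibitem{Fan} K. Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. 39 (1953).

\bibitem{Fa} A. Fathi, \emph{Sur la convergence du semi-groupe de Lax-Oleinik}, C. R. Acad. Sci. Paris S\'er. I Math. 327 (1998).

\bibitem{FM} A. Fathi and J. N. Mather, \emph{Failure of convergence of the Lax-Oleinik semi-group in the time-periodic case}, Bull. Soc. Math. France 128 (2000).

\bibitem{GM} M. Griffin-Pickering and A. R. M\'esz\'aros, \emph{H\"older continuity for non-coercive Hamilton-Jacobi equations associated to linear control systems}, arXiv:2605.05490.

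\bibitem{Is} H. Ishii, \emph{Asymptotic solutions for large time of Hamilton-Jacobi equations in Euclidean $n$ space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008).

\bibitem{NR} G. Namah and J.-M. Roquejoffre, \emph{Remarks on the long time behaviour of the solutions of Hamilton-Jacobi equations}, Comm. Partial Differential Equations 24 (1999).

\bibitem{Pe} Y. Peres, \emph{A combinatorial application of the maximal ergodic theorem}, Bull. London Math. Soc. 20 (1988).

\bibitem{Ro} J.-M. Roquejoffre, \emph{Convergence to steady states or periodic solutions in a class of Hamilton-Jacobi equations}, J. Math. Pures Appl. 80 (2001).

\bibitem{SM} H. S\'anchez Morgado, \emph{Weak KAM theory for subriemannian Lagrangians}, arXiv:2201.00843.

\bibitem{SF} P. J. Schweitzer and A. Federgruen, \emph{The asymptotic behavior of undiscounted value iteration in Markov decision problems}, Math. Oper. Res. 2 (1977).

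\bibitem{Ta} C. H. Taubes, \emph{The Seiberg-Witten equations and the Weinstein conjecture}, Geom. Topol. 11 (2007).

\bibitem{TZ} E. Tr\'elat and E. Zuazua, \emph{Turnpike in optimal control and beyond: a survey}, arXiv:2503.20342.

\bibitem{Wil} J. C. Willems, \emph{Dissipative dynamical systems, Part I: General theory}, Arch. Rational Mech. Anal. 45 (1972).

\end{thebibliography}

\end{document}
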